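# Logarithmic Shift of the Onset of Planar Superconductivity in a Four-Fermi Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A (2+1)-dimensional lattice model of $N$ flavors of relativistic fermions with a contact pairing interaction is analyzed rigorously at large but finite $N$. It is shown that the normal phase extends below the mean-field temperature $T_0$ by a relative amount proportional to $(\log N)/N$, and the coefficient is determined. In this phase correlations decay exponentially, the current-current correlator has no pole, and the free energy is smooth. At its edge the neutral order parameter has a kink on the scale $(\log N)/N$. Beyond the edge, the phase stiffness of a sample much larger than the coherence length is, to leading order, the mean-field value minus $(\log N)/\pi$.

## 1. Introduction

A charged order parameter cannot acquire an expectation value in the plane at nonzero temperature, so planar superconductivity is attributed to the vortex binding of Kosterlitz and Thouless (KT). MacKenzie, Panigrahi and Sakhi [1] developed this picture for $N$ relativistic fermions with a four-fermi coupling of BCS type. They fixed the modulus of the pair field by the gap equation and studied its phase.

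Let $P$ be $\pi$ times the mean-field phase stiffness in units of the temperature. It vanishes at $T_0$ and grows in proportion to $N(T_0-T)/T_0$. According to [1], the current-current correlator has a pole for $P>2$, free vortices cancel this pole for $P<2$, and a neutral order parameter vanishes at $P=0$. This puts $T_0-T_{KT}$ at order $1/N$.

Babaev [2] obtained a shift of the same order and argued that $T_0$ is only a crossover. The $1/N$ expansion, however, breaks down near the transition [3], and simulations support the KT picture without determining the large-$N$ shift [4]. A logarithm is expected by analogy. A shift of order $(\log N)/N$ was derived nonrigorously for the Yukawa model with a discrete symmetry [5], and a similar logarithm governs the planar Bose gas [6]. The corresponding bound is a theorem for the Ising model with a Kac potential [7]. Rigorous work on lattice Gross-Neveu models has established order for discrete symmetries [8]. I know of no rigorous result in the critical region of the pairing model.

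This note supplies one, keeping all amplitude, vortex and quantum fluctuations. The pole is proved to be absent for
$$P\le \log N-P_0,$$
where $P_0$ does not depend on $N$. The criterion $P=2$ therefore fails by an unbounded factor, and there is no transition at $T_0$. Two further results show that the coefficient of $\log N$ is the right one: both the finite-size stiffness and the neutral order parameter change behavior at $P=\log N$ to leading order.

Two tools are borrowed. One is Nelson's stability argument for two-dimensional scalar fields [9]. The other is the doubling of transfer-matrix purities, introduced in the proof of the Haldane gap [10] and extended in [11]. The new ingredient is an estimate of the fermionic partition function, on tori of side up to order $\sqrt N$, that is accurate enough to start the doubling below $T_0$.

Section 2 derives this estimate from the effective action. Section 3 states the results precisely and proves them. Section 4 contains comments, including what is left open.

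## 2. Low Energy Effective Action

**The model.** Fix an even integer $M\ge4$, the inverse temperature in lattice units. Let $X=\mathbb Z_M\times\mathbb Z_{L_1}\times\mathbb Z_{L_2}$, where $L_1,L_2$ are powers of two, and let $V=ML_1L_2$. The staggered Dirac operator is
$$(D\psi)(x)=\tfrac12\sum_{\mu=0}^2\eta_\mu(x)\,[\psi(x+e_\mu)-\psi(x-e_\mu)],\qquad \eta_1=1,\quad \eta_2=(-1)^{x_1},\quad \eta_0=(-1)^{x_1+x_2}.$$
With flavors $\alpha=1,\dots,N$ and spins $\sigma=\uparrow,\downarrow$, the action is
$$S=\sum_{\alpha,\sigma}\bar\psi_{\alpha\sigma}D\psi_{\alpha\sigma}-\frac1{N\lambda}\sum_x\bar b_xb_x,\qquad b=\sum_\alpha\psi_{\alpha\downarrow}\psi_{\alpha\uparrow},\quad \bar b=\sum_\alpha\bar\psi_{\alpha\uparrow}\bar\psi_{\alpha\downarrow}.\tag{1}$$
The fermions are antiperiodic in all directions. To measure the stiffness we also allow a twist $\psi(x+L_1e_1)=-e^{i\vartheta/2}\psi(x)$, with $|\vartheta|\le\pi$.

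Decoupling the interaction by a pair field $\phi$, which then has twist $e^{i\vartheta}$, gives the partition function
$$Z_\vartheta=|\det D|^{2N}\int\prod_x\frac{N\,d^2\phi_x}{\pi}\;e^{-N\lambda\|\phi\|^2}q(\phi)^N,\qquad q=\det\begin{pmatrix}1&G\phi\\ \bar G\bar\phi&1\end{pmatrix},\tag{2}$$
where $G=D^{-1}$ is anti-Hermitian. Since $G$ connects only sites of opposite parity, the matrix in (2) splits into two complex conjugate blocks. Thus
$$q=|\det(1+B)|^2,\qquad B_{xy}=G_{xy}\phi_y\ \ (x\text{ even}),\qquad B_{xy}=\overline{G_{xy}\phi_y}\ \ (x\text{ odd}).\tag{3}$$

On the slab $\mathbb Z_M\times\mathbb Z^2$, the operator $-D^2$ has symbol $E^2=\sum_\mu\sin^2k_\mu\ge\sin^2(\pi/M)$. The slab propagator $G^\infty$ is therefore real and decays exponentially. Let $\langle\cdot\rangle_F$ denote the average over fermionic momenta of the slab, and define
$$\lambda_0=\langle E^{-2}\rangle_F,\quad u=\tfrac12\langle E^{-4}\rangle_F,\quad \Pi(x)=(G^\infty_{0x})^2,\quad \kappa=\tfrac14\sum_x\Pi(x)(x_1^2+x_2^2).$$
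For neighboring sites $G^\infty=\pm\langle\sin^2k_\mu/E^2\rangle_F\neq0$. Consequently
$$\Gamma(k)=\lambda_0-\hat\Pi(k)=\sum_x\Pi(x)(1-\cos k\cdot x)$$
is bounded above and below by multiples of $|k|^2$ on $[-\pi,\pi]^3$. At $k_0=0$ it equals $\kappa|k|^2+O(|k|^4)$.

With $t=\lambda_0-\lambda$, the Landau-Ginzburg density per flavor is $\kappa|\nabla\phi|^2-t|\phi|^2+u|\phi|^4$. Its stiffness is $NM\kappa t/u$, so we set
$$P=\pi NM\kappa\,t/u,\qquad \ell=\log N.\tag{4}$$
As usual on the lattice, the temperature in units of the zero-temperature gap is lowered by decreasing $\lambda$ at fixed $M$. The point $\lambda=\lambda_0$ is $T_0$.

Introduce a reference mass $m$ and put $s=t+m^2$. Throughout this section we assume
$$L\le L_1,L_2\le2L,\qquad \ell^2\le L,\qquad a\equiv L^2/N\le\varepsilon,\qquad 1/L\le m\le m_1,\qquad s=O(\ell/N).\tag{5}$$
Here $m_1$ is fixed, $\varepsilon$ is small, and $N$ is large. The constants $c,C>0$ do not depend on $N,L,m,\vartheta$ or $\varepsilon$, and $o(1)$ refers to $N\to\infty$. Note that $NVe^{-cL}=o(1)$.

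**Bounds on the determinant.** For every field $\phi$,
$$\lambda\|\phi\|^2-\log q\ \ge\ c\|\nabla\phi\|^2+c\sum_x\min(|\phi_x|^2,|\phi_x|^4)-(t+1/N)\|\phi\|^2.\tag{6}$$
To see this, write $q=\det\mathcal G$ with $\mathcal G=(1+B)^\dagger(1+B)$. The diagonal entries are $d_x=1+(\lambda_0+O(e^{-cL}))|\phi_x|^2$. For $x$ even and $y$ odd, $\mathcal G_{xy}=G_{xy}\phi_y-\overline{G_{xy}}\phi_x$.

By Fischer's inequality, the determinant of a positive semidefinite matrix is at most the product of the determinants of its diagonal blocks. Apply this to each of the six pairings of the sites by parallel bonds, and average:
$$\log q\le\sum_x\log d_x-\frac16\sum_{\langle xy\rangle}\frac{|\mathcal G_{xy}|^2}{d_xd_y}.$$
The first sum supplies the potential term in (6). If $|\phi_x|,|\phi_y|\le1$, the bond term supplies $c|\phi_x-\phi_y|^2$, up to $O(e^{-cL})(|\phi_x|^2+|\phi_y|^2)$. On every other bond, $|\phi_x-\phi_y|^2$ is bounded by a multiple of the potential term at its endpoints. This proves (6).

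For $\|\phi\|_\infty\le\delta$, with $\delta$ small, we can expand $\log q=2\,\mathrm{Re\,Tr}\log(1+B)$. Odd orders vanish, and $|\mathrm{Tr}B^n|\le\|G\|^n\|\phi\|_n^n$. Loops winding around the spatial torus contribute $O(Ve^{-cL})$. Hence
$$U(\phi)\equiv(\phi,\Pi\phi)-\log q=W(\phi)+O(\|\phi\|_6^6+Ve^{-cL}),\tag{7}$$
$$W(\phi)=\sum w(x_1,\dots,x_4)\,\mathrm{Re}\,(\bar\phi_{x_1}\phi_{x_2}\bar\phi_{x_3}\phi_{x_4}),\qquad w=\tfrac12G^\infty_{x_1x_2}G^\infty_{x_2x_3}G^\infty_{x_3x_4}G^\infty_{x_4x_1}.$$
In this sum $x_1$ runs over $X$ and the other points over the slab. The kernel $w$ is translation invariant, decays exponentially, and sums to $u$ over three of its arguments. Telescoping and Hölder's inequality give $|W-u\|\phi\|_4^4|\le C\|\phi\|_4^3\|\nabla\phi\|_4$. For small $\delta$ it follows that
$$U\ge\tfrac u2\|\phi\|_4^4-C\|\nabla\phi\|_4^4-CVe^{-cL}.\tag{8}$$

**Removal of large fields.** Put $\xi=\sqrt N\phi$. Let $\mathbb E$ and $\mathbb P$ refer to the complex Gaussian measure with covariance $\mathcal C=(\Gamma+m^2)^{-1}$. Then
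$$Z_\vartheta=|\det D|^{2N}\prod_k(\Gamma(k)+m^2)^{-1}\;\mathbb E\,e^{s\|\xi\|^2-NU}.\tag{9}$$
We claim that for any event $\Omega$ with $\mathbb P(\Omega^c)\le2e^{-\ell^4}$,
$$\mathbb E[e^{s\|\xi\|^2-NU};\Omega^c]\le e^{-\ell^4/3}.\tag{10}$$

Suppose first that $\|\phi\|_\infty>\delta$. Use half of the potential in (6) to absorb $(s+1/N)\|\phi\|^2$, at a cost $CNV(|s|+1/N)^2\le C\ell^2$. This gives
$$N(\lambda\|\phi\|^2-\log q)\ge c\,(\xi,(\Gamma+m^2)\xi)+cN\delta^4-C\ell^2.$$
The region contributes at most $C^Ve^{-cN\delta^4+C\ell^2}$. Since $V\le4M\varepsilon N$, this is exponentially small in $N$ once $\varepsilon\ll\delta^4$.

Now suppose that $\|\phi\|_\infty\le\delta$. By (8),
$$2(s\|\xi\|^2-NU)\le C\ell^2+\sum_e\Phi(|\nabla_e\xi|^2),$$
where $e$ runs over bonds. Here $\Phi(y)=Cy^2/N$ for $y\le4\delta^2N$, and $\Phi$ is continued beyond that point along its tangent, of slope $8C\delta^2$.

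The exponential of the sum is a convex function of $\nabla\xi$, and the covariance of $\nabla\xi$ is bounded by a constant $C_1$ as an operator. Add an independent Gaussian vector that completes this covariance to $C_1$ times the identity. By Jensen's inequality the expectation can only increase. It then factorizes, and is at most $(1+C/N)^{3V}\le C$ if $\delta$ is small. The Cauchy-Schwarz inequality now gives (10). We fix $\delta$ accordingly.

**Finite-size terms.** Let $\mathcal C_\infty$ and $F_\infty$ be the Fourier transforms on the slab of $(\Gamma+m^2)^{-1}$ and $\log(\Gamma+m^2)$. At spatial distance $\rho\ge1$,
$$\rho\,|\mathcal C_\infty|+\rho^2|\nabla\mathcal C_\infty|+\rho^3|F_\infty|\le Ce^{-cm\rho}/m.\tag{11}$$
Indeed, shift the momentum conjugate to the larger spatial coordinate by $icm$. This keeps $\mathrm{Re}\,\Gamma+m^2\ge c(|k|^2+m^2)$. Then integrate by parts once, twice and three times, respectively. Each resulting integrand is $O((|k|+m)^{-3})$.

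By Poisson summation, the logarithm of the prefactor in (9) is a multiple of $V$ up to $O(e^{-cmL})+o(1)$. Also, the image sum $d=\mathcal C-\mathcal C_\infty$ obeys $|d|\le C$ and $|\nabla d|\le C/L$ for $\rho\le L/2$. Writing $g=\mathcal C(0)$ and $g_\infty=\mathcal C_\infty(0)$, we have
$$g=g_\infty+O(1),\qquad g_\infty=\frac{\log(1/m^2)}{4\pi\kappa M}+O(1),\qquad |\mathcal C(x)-g|\le C|x|.\tag{12}$$
The last bound follows from $V^{-1}\sum_k|k|\hat{\mathcal C}(k)\le C$.

**Wick ordering.** Put $h=s-4ug_\infty/N$. Wick ordering with respect to $\mathcal C$ gives
$$W(\xi)/N-s\|\xi\|^2=\mu+X_4-hQ+X_2+Y,\tag{13}$$
where $\mu$ is the mean and
$$X_4=\frac uN\sum_x{:}|\xi_x|^4{:},\qquad Q={:}\|\xi\|^2{:},\qquad X_2=\sum_k\beta_k\,{:}|\hat\xi_k|^2{:},\qquad Y=\frac1N\,{:}\big(W(\xi)-u\|\xi\|_4^4\big){:}.$$
The Fourier modes $\hat\xi_k$ are unitarily normalized.

The four single contractions of $W$ have total symbol $4ug_\infty+O(1+\ell|k|)$, by (12). Its leading term has been included in $h$, so
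$$|\beta_k|\le C(1+\ell|k|)/N,\qquad \|X_2\|_2^2=\sum_k\beta_k^2\,\hat{\mathcal C}(k)^2\le Ca^2+o(1).\tag{14}$$

The mean satisfies $|\mu|\le C\ell^2$. Insert $\mathcal C=\mathcal C_\infty+d$ in it. The terms containing $d$ add up to
$$V\big[(4ug_\infty/N-s)\,d(0)+O(1/N)\big]=O(V|h|+a).$$
The remaining terms are proportional to $V$ and depend on $t$ only through $-Vtg_\infty$.

For $R\ge2$, a subscript $R$ will denote restriction of the field to the modes $|k|\le R/L$, with the corresponding Wick ordering. Then $g_R\le C\log R$. The Hausdorff-Young inequality gives the position-space bounds
$$\|\mathcal C\|_4+\|\mathcal C_R\|_4\le CL^{1/2},\qquad\|\nabla\mathcal C\|_4\le C,\qquad\|\mathcal C-\mathcal C_R\|_4\le C(L/R)^{1/2}.$$
The variance of a Wick quartic is a sum of products of four covariances. For $Y$, telescoping puts a gradient on at least one of them. Hölder's inequality therefore yields
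$$\|X_4\|_2\le Ca,\qquad\|X_4-X_{4,R}\|_2\le CaR^{-1/4},\qquad\|Y\|_2\le CN^{-1/8}.\tag{15}$$
We shall use the hypercontractive tail bound [9]: any polynomial $F$ of degree at most four in Gaussian variables satisfies
$$\mathbb P(|F|>y\|F\|_2)\le Ce^{-c\sqrt y}.\tag{16}$$

Let $\Omega_1$ be any event of probability at least $1-e^{-\ell^4}$, and take
$$\Omega=\Omega_1\cap\{\|\xi\|_\infty\le\ell^3\}\cap\{|Y|\le N^{-1/16}\}.$$
By $g\le C\ell$, (15) and (16), the estimate (10) applies. On $\Omega$, (7) gives $NU=W(\xi)/N+o(1)$. Collecting terms, we obtain the effective description
$$\log Z_\vartheta=V(p_0+tg_\infty)+\log\big(I+O(e^{-\ell^3})\big)+O(e^{-cmL}+a+V|h|)+o(1),\tag{17}$$
$$I=\mathbb E[e^{-X_4-X_2+hQ};\Omega].$$
The constant $p_0$ depends only on $M$, $N$ and $m$.

## 3. Onset of Superconductivity

Fix $M$, a number $\lambda_1>\lambda_0$, and $r>1$. Infinite volume means any limit along untwisted square tori of side $2^n$. We prove that there is a constant $P_0$ such that the following statements hold for all sufficiently large $N$.

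**(A) Normal phase.** *Let $\lambda\le\lambda_1$ and $P\le\log N-P_0$. Truncated correlations of local even polynomials in $\psi,\bar\psi$ decay exponentially, uniformly in large volumes, with correlation length at most*
$$C\max\Big\{\sqrt{N/(\log N-P)},\ \log^2N\Big\}.$$
*In infinite volume the static electromagnetic response is analytic in the momentum $\mathbf k$ and is $O(\mathbf k^2)$. The free energy is infinitely differentiable in $\lambda$ in the interior of this region.*

**(B) Stiffness.** *Let $|P|\le r\log N$. On the square torus whose side $L$ is the power of two with $1\le L^2\sqrt{\log N}/N<4$,*
$$-\log\frac{Z_\vartheta}{Z_0}=\frac{\vartheta^2}{2\pi}\,(P-\log N)_++O\big(\sqrt{\log N}\,\log\log N\big).$$

**(C) Neutral order parameter.** *Let $|P|\le r\log N$. In infinite volume,*
$$4\pi\kappa MN\,\langle|\phi|^2\rangle=\log N+2\,(P-\log N)_++O\big(\sqrt{\log N\,\log\log N}\big).$$

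Mean-field theory would give $\vartheta^2P_+/2\pi$ in (B) and $2P_+$ in (C).

**The transfer matrix.** Set $\vartheta=0$. We first recall the positive two-step transfer matrix of staggered fermions [12], in a form that includes the interaction. Write $\zeta_n=(\psi,\bar\psi)/\sqrt2$ on the slice $x_1=2n$, and $\bar\zeta_n=(\bar\psi,\psi)/\sqrt2$ on the slice $x_1=2n-1$. The hopping in direction 1 becomes $\sum_n\bar\zeta_n\cdot(\zeta_n-\zeta_{n-1})$, which is the kinetic term of a fermionic coherent-state integral.

Let $F$ be the weight $e^{-S}$ of an even slice, with $\zeta$ replaced by annihilation operators. Taking the adjoint reverses the sign of the hopping within the slice and leaves $\bar bb$ unchanged. Since $\eta_0$ and $\eta_2$ alternate with $x_1$, the weight of an odd slice is $F^\dagger$. The antiperiodic boundary condition produces a trace, so
$$Z(L_1,L_2)=c_0^V\,\mathrm{Tr}\,(FF^\dagger)^{L_1/2},\qquad c_0>0.\tag{18}$$
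A monomial of degree $n$ in the fields inserts creation and annihilation operators between the factors $FF^\dagger$. The product of their norms is at most $2^{n/2}$.

Every plaquette and every straight closed line carries total sign $-1$. Unit translations and the exchange of directions 1 and 2 can therefore be undone by sign changes of the fields. In particular, $Z(L_1,L_2)=Z(L_2,L_1)$.

**Doubling.** The following is the argument of [10], in the form needed here. Define
$$\mathcal R(L_1,L_2)=2\log Z(L_1,L_2)-\log Z(2L_1,L_2).$$
Let $\pi_0\ge\pi_1\ge\dots$ be the normalized weights of the eigenvalues in (18). Then $e^{-\mathcal R}=\sum_i\pi_i^2\le\pi_0$, whence
$$\mathcal R\ge0,\qquad\sum_{i>0}\pi_i/\pi_0\le e^{\mathcal R}-1.\tag{19}$$
Convexity of $\log Z$ in $L_1$ gives $\mathcal R(2L_1,L_2)\le\mathcal R(L_1,L_2)$. Doubling $L_1$ also squares each ratio $\pi_i/\pi_0$. Thus, when $\mathcal R(L_1,L_2)\le1/10$,
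$$\mathcal R(2L_1,L_2)\le2\big(e^{\mathcal R(L_1,L_2)}-1\big)^2\le3\,\mathcal R(L_1,L_2)^2.$$

The symmetry of $Z$ gives
$$\mathcal R(L,4L)=2\mathcal R(L,2L)-2\mathcal R(2L,L)+\mathcal R(2L,2L)\le3\mathcal R(L,2L).$$
For $r_n=\mathcal R(2^nL,2^{n+1}L)$ we conclude that
$$r_{n+1}\le3r_n\ \text{ always},\qquad r_{n+1}\le27r_n^2\ \text{ if }r_n\le1/30.\tag{20}$$

Doubling both sides of the square of side $2^{n+1}L$ multiplies $\log Z$ by four, up to an error of at most $5r_n$. Since $r_n\le3^nr_0$ while the volume grows as $4^n$, the limit $p=\lim V^{-1}\log Z$ exists and
$$\Big|p-\frac{\log Z(2L,2L)}{4ML^2}\Big|\le\frac{Cr_0}{L^2}.\tag{21}$$

**The normal phase.** Choose $m$ as the unique solution of
$$P=\log(1/m^2)-(\pi\kappa M/u)\,Nm^2.\tag{22}$$
Then $s=u\log(1/m^2)/(\pi\kappa MN)$, and (12) gives $h=O(1/N)$. With $y=Nm^2$, equation (22) reads
$$\ell-P=\log y+(\pi\kappa M/u)\,y.$$
So $y$ is comparable to $\ell-P$ when $\ell-P\ge P_0$ and $P_0$ is large. The condition $\lambda\le\lambda_1$ keeps $m$ bounded.

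Let $j$ be a large constant, and let $L$ be the least power of two exceeding $\max(j/m,\ell^2)$. For any given $j$ and $\varepsilon$, the conditions (5) hold if $P_0$ and $N$ are large enough.

We estimate $I$ by Nelson's argument, with $\Omega_1$ the whole space. The identity
$${:}|\xi_R|^4{:}=|\xi_R|^4-4g_R|\xi_R|^2+2g_R^2\ge-2g_R^2$$
implies $X_{4,R}\ge-C\log^2R$. Taking $\log R=c\sqrt z$ in (15) and (16), we find for large $z$
$$\mathbb P(X_4<-z)\le C\exp(-c\,e^{c\sqrt z}).$$
Hence $\mathbb E\,e^{-4X_4}\le C$. The quadratic form $X_2-hQ$ has $L^2$ norm $O(\varepsilon)+o(1)$, by (14). Gaussian integration then gives $\mathbb E\,e^{-4(X_2-hQ)}\le C$ for small $\varepsilon$.

Thus $X'=X_4+X_2-hQ$ satisfies $\mathbb E\,e^{-2X'}\le C$ and $\|X'\|_2\le C\varepsilon+o(1)$. Since $|e^{-X'}-1|\le|X'|(1+e^{-X'})$, it follows that $I=1+O(\varepsilon)+o(1)$.

Insert this in (17) for the tori $(L,2L)$ and $(2L,2L)$. The terms proportional to $V$ cancel in $r_0$, leaving
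$$r_0\le C(e^{-cj}+\varepsilon)+o(1).$$
Fix $j$ and $\varepsilon$ so that $r_0\le1/100$ for large $N$, and then fix $P_0$. By (20), $27r_n\le e^{-2^n}$ for every $n$.

Consider the square torus of side $L'=2^{n+1}L$. Let $\tau$ be $(FF^\dagger)^{1/2}$ divided by its norm, with eigenvalues $1=\tau_0\ge\tau_1\ge\dots$ and top eigenvector $|0\rangle$. By (19), $\sum_{i>0}\tau_i^{L'}\le e^{-L'/L}$. In Schatten norms, for $0<d\le L'$,
$$\big\|\tau^d-|0\rangle\langle0|\big\|_{L'/d}\le e^{-d/L},\qquad\|\tau^d\|_{L'/d}\le2^{d/L'}.\tag{23}$$

Suppose two even monomials $O,O'$ occupy disjoint arcs of the circle in direction 1, with both intervening gaps of length at least $d$. By (23) and Hölder's inequality for traces, the powers of $\tau$ across the gaps can be replaced by $|0\rangle\langle0|$ with error $O(e^{-d/L})$. The trace then factorizes. The same replacement applies to $\langle O\rangle$ and $\langle O'\rangle$ separately, so
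$$|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le Ce^{-d/L}.\tag{24}$$
The constant depends only on the degrees of the monomials. Direction 2 is equivalent, and the bound on the correlation length follows.

If $n$ points have diameter $d$ in one direction, they split into two groups separated by two gaps of length at least $d/n$. Hence (24) makes every truncated $n$-point function of $\bar bb$ summable, uniformly in the volume and locally uniformly in $\lambda$. These sums are the derivatives of $V^{-1}\log Z+\log\lambda$ with respect to $1/(N\lambda)$. The limit $p$ is therefore smooth.

Finally, couple a static vector potential by multiplying the hopping terms by $e^{\pm ieA}$. The response $\mathcal K_{ij}=-\delta^2\log Z/\delta A_i\delta A_j$ is a truncated correlator of two link currents plus a contact term. By (24), its infinite-volume Fourier transform is analytic. Gauge invariance makes it transverse:
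$$\mathcal K_{ij}(\mathbf k)=\Big(\delta_{ij}-\frac{\hat k_i\hat k_j}{\hat{\mathbf k}^2}\Big)\mathcal K_T(\mathbf k),\qquad\hat k_i=2\sin(k_i/2).$$
Continuity at $\mathbf k=0$ forces $\mathcal K_T(0)=0$. The trace $\mathcal K_T$ is even and analytic, so it is $O(\mathbf k^2)$. The Meissner pole is absent, and (A) is proved.

**The stiffness.** Now take $L$ as in (B), $m=1/L$ and $|P|\le(r+1)\ell$. Then $a$ is of order $\ell^{-1/2}$, and $h=O(\ell/N)$.

Let $k_*$ minimize $\Gamma$ over the twisted momentum lattice, and put $\omega=\Gamma(k_*)+m^2$. We have $\Gamma(k_*)=\kappa\vartheta^2/L_1^2+O(L^{-4})$, and $\omega$ is of order $\sqrt\ell/N$. Choose $R=\ell^{50}$ and
$$\Omega_1=\{|X_4-X_{4,R}|+|h(Q-Q_R)|\le1\}.$$
Since $\|Q-Q_R\|_2\le CL^2/R$, the bounds (15) and (16) show that $\Omega_1$ has the required probability. We claim that
$$\log I=\frac{NV}{4u}(h-\omega)_+^2+O(\sqrt\ell\,\log\ell).\tag{25}$$

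For the upper bound, (14) gives $|\beta_k|\le C_2/N$ when $|k|\le R/L$. Put $\nu=\omega-(C_2+1)/N$. Maximizing over $|\xi_R|^2$ at each site,
$$-X_{4,R}+(h-\nu)Q_R\le\frac{NV}{4u}\Big(h-\nu+\frac{4ug_R}N\Big)_+^2+V|h-\nu|\,g_R.$$
Because $g_R=O(\log\ell)$, this bound has the form of the right side of (25). What remains is the Gaussian integral
$$\mathbb E\,e^{\nu Q_R-X_2}=\prod_k\frac{e^{-z_k}}{1-z_k},\qquad z_k=(\nu\,1_{|k|\le R/L}-\beta_k)\,\hat{\mathcal C}(k).$$
Here $z_k\le1-c/\sqrt\ell$ and $\sum_kz_k^2\le C$. The logarithm of the product is therefore $O(\log\ell)$.

For the lower bound, translate the Gaussian measure by $f(x)=\sqrt z\,e^{ik_*\cdot x}$, where
$$z=N(h-\omega)_+/2u=O(\ell).$$
The translated measure has relative entropy $\omega Vz=O(\ell)$, and its density has second moment $e^{2\omega Vz}$. It therefore gives $\Omega^c$ probability at most $e^{-\ell^4/3}$, and conditioning on $\Omega$ changes the averages below by $o(1)$. Under the translation, the mean of a Wick monomial is its value at $f$. Jensen's inequality gives
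$$\log I\ge V\Big[-\frac uNz^2+(h-\omega-\beta_{k_*})z\Big]+o(1)=\frac{NV}{4u}(h-\omega)_+^2+O(\sqrt\ell).$$
This proves (25).

Define $H=t-4ug_\infty/N$, so that $h-\omega=H-\Gamma(k_*)$. By (4) and (12),
$$H=\frac{u}{\pi\kappa MN}\big(P-\ell+O(\log\ell)\big).\tag{26}$$
Equations (17) and (25) combine to give
$$\log Z_\vartheta=V\Big[p_0+tg_\infty+\frac N{4u}\big(H-\Gamma(k_*)\big)_+^2\Big]+O(\sqrt\ell\,\log\ell).\tag{27}$$
On the square torus, $V\Gamma(k_*)=M\kappa\vartheta^2+O(L^{-2})$ and $NV\Gamma(k_*)^2=O(\sqrt\ell)$. Therefore
$$\log\frac{Z_0}{Z_\vartheta}=\frac{NH_+}{2u}\,M\kappa\vartheta^2+O(\sqrt\ell\,\log\ell).$$
Substituting (26) proves (B).

**The neutral order parameter.** Apply (27) with $\vartheta=0$ to the tori $(L,2L)$ and $(2L,2L)$. It gives $r_0=O(\sqrt\ell\log\ell)$. By (21), in infinite volume,
$$p=p_0+tg_\infty+\frac N{4u}H_+^2+O\Big(\frac{\ell\log\ell}N\Big).\tag{28}$$
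Here $m$, and hence $p_0$ and $g_\infty$, do not depend on $t$.

By (2), $V^{-1}\log Z$ is convex in $t$, with derivative $N\langle|\phi|^2\rangle$. Every limit of this derivative lies between the left and right difference quotients of $p$. Taking the step $\sqrt{\ell\log\ell}/N$ in (28), we get
$$N\langle|\phi|^2\rangle=g_\infty+\frac{NH_+}{2u}+O(\sqrt{\ell\log\ell}).$$
Together with (12) and (26), this is (C).

## 4. Conclusion

The disappearance of the Meissner pole below $T_0$, obtained in [1] from an effective vortex theory, has been proved here for the interacting fermions. It occurs over a parametrically wider range than that theory predicts. In the notation of [1], the condition $P=2$ is
$$\tfrac12\beta v_T\tanh\big(\tfrac12\beta v_T\big)=8/N,$$
whereas $P=\log N$ corresponds to the right-hand side $(4\log N)/N$.

Throughout the window $0\le P\le\log N-P_0$ the system is normal. The neutral order parameter there equals $\log N/(4\pi\kappa MN)$ to leading order, and it passes smoothly through $T_0$. Its kink appears at $P=\log N$, together with the stiffness.

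The results hold at fixed lattice spacing, with an external electromagnetic field, and with a threshold on $N$ that depends on $M$. Statements (A) and (C) concern infinite volume. Statement (B) concerns a torus that exceeds the coherence length $\sqrt{N/\log N}$ by the unbounded factor $(\log N)^{1/4}$.

I have not proved that this stiffness survives in infinite volume. For the KT point itself, the theorem gives the bound $P_{KT}\ge\log N-P_0$. Statement (B) and the universality of the planar $|\phi|^4$ theory [6] suggest that $P_{KT}=\log N+O(1)$, and it would be of interest to establish the matching bound.
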